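\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[A resolvent proof of the Riesz basis criteria]
{A resolvent proof of the Riesz basis criteria for Hill and 1D Dirac
operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Djakov and Mityagin characterized, in several equivalent ways, the
Hill operators with $H^{-1}_{per}$-potentials and the 1D Dirac
operators with $L^2$-potentials whose periodic or antiperiodic root
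functions contain a Riesz basis. We give a short self-contained proof
of their theorem. Both operators are treated by one lemma on Green's
functions, and every criterion is reduced to the boundedness of one
sequence of involutions on two-dimensional spaces. The proof also
determines the separable rearrangement invariant spaces in which the
criteria remain valid.
\vspace{1mm}\\
{\it Keywords}: Hill operators, singular potentials, Dirac operators,
Green's function, Riesz bases \vspace{1mm}\\
{\em 2020 Mathematics Subject Classification:} 47E05, 34L40, 34L10.
\end{abstract}

\maketitle

\section*{Content}
\begin{enumerate}
\item[Section 1.] Introduction
\item[Section 2.] Green's functions of Hill and Dirac operators
\item[Section 3.] Riesz projections and block decompositions
\item[Section 4.] Geometry of a two-dimensional block
\item[Section 5.] Criteria for the basis property in $L^2$ and in
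rearrangement invariant spaces
\end{enumerate}

\section{Introduction}

1. Let $L$ be a Hill operator or a one-dimensional Dirac operator on
$[0,\pi]$ with a complex-valued potential and with periodic or
antiperiodic boundary conditions. Its large eigenvalues come in pairs
$\lambda_n^-,\lambda_n^+$, situated near $n^2$ (Hill) or near $n$
(Dirac). The corresponding two-dimensional invariant subspaces give an
unconditional decomposition of $L^2$; see \cite{SS03,DM10}. Inside
such a subspace, however, the two eigenfunctions may be almost
parallel, and so there may be no basis of root functions.

Two criteria tell when a Riesz basis of root functions exists. Both
involve only those $n$ for which $\lambda_n^+\ne\lambda_n^-$. The
first one requires the boundedness of
\begin{equation}\label{r}
r_n=\frac{|\mu_n-\lambda_n^+|}{|\lambda_n^+-\lambda_n^-|},
\end{equation}
where $\mu_n$ is the neighboring Dirichlet eigenvalue. F.~Gesztesy and
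V.~Tkachenko \cite{GT12} proved it for Hill operators with
$L^2$-potentials by means of Floquet theory. The second one, due to
P.~Djakov and B.~Mityagin, requires that
\begin{equation}\label{t}
t_n=|\beta_n^-(z_n^*)|/|\beta_n^+(z_n^*)|
\end{equation}
stay away from $0$ and $\infty$ for large $|n|$. Here $\beta_n^\pm$
are the off-diagonal entries of the Lyapunov--Schmidt matrix, taken at
the midpoint of the pair (see Section 4.3). In
\cite[Theorem 24]{DM12} Djakov and Mityagin established both criteria,
along with further equivalent conditions, for Hill operators with
$H^{-1}_{per}$-potentials and Dirac operators with $L^2$-potentials.
\bigskip

2. The proof in \cite{DM12} draws on several long papers. It uses the
Bari--Markus property of the Riesz projections \cite{SS03,DM10},
bounds for these projections from $L^1$ to $L^\infty$
\cite{Mi04,DM09}, and estimates of the Lyapunov--Schmidt functionals
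and their derivatives \cite{DM06,DM09}. It also uses the ``fundamental
inequalities'' of \cite{KM01,DM06,DM09} and equiconvergence theorems
\cite{Mi04,DM11}. Later, a direct comparison of $r_n$ with $t_n$ was
given in \cite{DM13}, and a Neumann version of the first criterion was
obtained by A.~Batal \cite{Ba13}. Both papers rely on the inequalities
of \cite{DM06,DM09}.

Here we prove the whole theorem (Theorem~\ref{main} in Section 5)
without quoting any of these results. Apart from textbook facts on
Fourier series, Riesz projections and bases, we need only the
Calder\'on--Mityagin interpolation theorem.

The argument has two steps. First, both operators are written as one
first order system, whose Green's function is estimated by the
Riemann--Lebesgue lemma. This single estimate gives all that we need
about Riesz projections. Second, we consider
$$
J_n=P_n^+-P_n^-,\qquad K_n=\|J_n\|,
$$
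where $P_n^\pm$ are the Riesz projections of $\lambda_n^\pm$. A basis
of root functions exists exactly when $K_n$ is bounded, and we show
that
\begin{equation}\label{two}
4r_n=K_n(1+o(1))+O(1),\qquad
\min(t_n,1/t_n)=K_n^{-2}+o(1).
\end{equation}
The second formula holds because, at the midpoint of the pair, the
resolvent is a multiple of $J_n+o(1)$, while the Lyapunov--Schmidt
matrix is obtained by inverting a compression of the resolvent. No
series for $\beta_n^\pm$ has to be estimated.
\bigskip

3. Much of the argument uses known ideas. The reduction of the problem
to an angle between eigenfunctions is that of \cite{DM12}.
Quasi-derivatives are used as in A.~Savchuk and A.~Shkalikov
\cite{SS03}. The contour method goes back to Birkhoff; for Dirac
operators, iterating the perturbation twice is familiar from
\cite{Mi04,DM06}. Proofs of unconditional convergence through
completeness and Bessel's inequality can be found in
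\cite{SaSa15,LM15}. Thus the conclusions of Section 3 are essentially
known (see also \cite{DM09,DM11,Sa15}); we supply a short common proof.
The device of choosing, in a periodic invariant subspace, a function
with Dirichlet boundary values comes from \cite{KM01,DM06}. The
compression identity in Section 4.3 is the Schur--Feshbach formula.
The second relation in \eqref{two} is a relative of the gap estimate
in \cite[Section 2]{DM13}. What we contribute is the unified treatment
and the direct derivation of \eqref{two} from $J_n$.
\bigskip

4. One of the conditions in \cite[Theorem 24]{DM12} is the basis
property in a separable rearrangement invariant space $E$ lying
between $L^a$ and $L^b$, $1<a\le b<\infty$. We prove the equivalence
with this condition, understood as ``in some such $E$''. We also show
that, for a prescribed $E$, the criteria are valid if and only if
ordinary Fourier series converge in $E$. This covers all $L^p$,
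$1<p<\infty$. The convergence hypothesis does not follow from the
inclusions $L^a\supset E\supset L^b$ (Example~\ref{ex}), so it has to
be added to Theorem 18 in the June 2011 version of \cite{DM12}.

\section{Green's functions of Hill and Dirac operators}

1. Let $v=w'$, where $w\in L^2_{loc}(\mathbb{R})$ is $\pi$-periodic.
The Hill operator $-y''+vy$ is defined by
$$
Ly=-(y^{[1]})'-wy^{[1]}-w^2y,\qquad y^{[1]}=y'-wy,
$$
on functions $y$ such that $y,y^{[1]}$ are absolutely continuous and
$Ly\in L^2$. The boundary conditions $(bc)$ are
$$
Per^\pm:\ (y,y^{[1]})(\pi)=\pm(y,y^{[1]})(0),\qquad
Dir:\ y(0)=y(\pi)=0 .
$$
A potential in $L^2$ takes this form after its mean value is
subtracted. Such a shift of the spectrum changes neither the root
functions nor $r_n$ and $t_n$.

The Dirac operator acts on $W^1_2$-functions $y=(y_1,y_2)^T$ by
$$
L=D+\begin{pmatrix}0&p\\ q&0\end{pmatrix},\qquad
D=i\sigma\frac{d}{dx},\quad
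\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad p,q\in L^2,
$$
with
$$
Per^\pm:\ y(\pi)=\pm y(0),\qquad
Dir:\ y_1(0)=y_2(0),\ y_1(\pi)=y_2(\pi).
$$

Norms are taken with respect to $dx/\pi$, and functions are
$\mathbb{C}^2$-valued where appropriate. We write $\|\cdot\|$ for the
norm of a function or an operator in $L^2$, and $\|\cdot\|_{a\to b}$
for the operator norm from $L^a$ to $L^b$. A superscript $0$ refers to
the zero potential. Constants $C$ do not depend on the parameters
$k,n,N$ below.

Put $g^\sharp=\bar g$ in the Hill case and
$g^\sharp=(\bar g_2,\bar g_1)^T$ in the Dirac case, and consider the
symmetric bilinear form $[f,g]=\langle f,g^\sharp\rangle$. For
$bc=Per^\pm$ we have
\begin{equation}\label{sym}
[Lf,g]=[f,Lg],\qquad f,g\in Dom(L).
\end{equation}
Indeed, integration by parts leaves the boundary term
$fg^{[1]}-f^{[1]}g$, respectively $i(f_1g_2-f_2g_1)$, which has the
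same value at $0$ and $\pi$. Hence the resolvent and all Riesz
projections of $L_{Per^\pm}$ satisfy \eqref{sym} as well.
\bigskip

2. In the Hill case let $k\ne0$ and set
$$
Y=\frac12\begin{pmatrix} iy^{[1]}/k+y\\ iy^{[1]}/k-y\end{pmatrix},
\qquad \omega=\begin{pmatrix}1\\-1\end{pmatrix},
\qquad\text{so that}\quad y=\omega^TY .
$$
The equation $(k^2-L)y=f$ is equivalent to the pair
\begin{align*}
Y_1'&=-ikY_1-wY_2+\tfrac{i}{2k}(f-w^2y),\\
Y_2'&=\phantom{-}ikY_2-wY_1+\tfrac{i}{2k}(f-w^2y),
\end{align*}
that is, to $(k-D-V_k)Y=f\omega/(2k)$, where
\begin{equation}\label{V}
V_k=\begin{pmatrix}0&p\\ q&0\end{pmatrix}
-\frac{w^2}{2k}\,\omega\omega^T,\qquad p=iw,\quad q=-iw .
\end{equation}
Each Hill boundary condition on $y$ becomes the Dirac condition of the
same name on $Y$. In the Dirac case we define $V_k$ by \eqref{V}
without the term containing $w^2$.

So in both cases we have to study $G(k)=(k-D-V_k)^{-1}$. Put
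$\Lambda(k)=k^2$ (Hill) or $\Lambda(k)=k$ (Dirac), and
$R(\lambda)=(\lambda-L_{bc})^{-1}$. Then
\begin{equation}\label{R}
\R(k):=\Lambda'(k)R(\Lambda(k))=
\begin{cases}\omega^TG(k)\,\omega&\text{(Hill)},\\
G(k)&\text{(Dirac)}.\end{cases}
\end{equation}
\bigskip

3. Let $\Gamma=2\mathbb{Z}$, $2\mathbb{Z}+1$, $\mathbb{Z}$ for
$bc=Per^+$, $Per^-$, $Dir$, respectively. For $k\notin\Gamma$,
variation of constants gives the kernel of $G^0(k)=(k-D)^{-1}$:
\begin{equation}\label{G0}
G^0(x,t;k)=e^{-ikx\sigma}\bigl(A(k)+i\sigma\mathbf{1}_{t<x}\bigr)
e^{ikt\sigma},
\end{equation}
where, for $Per^\pm$ and $Dir$ respectively,
$$
A(k)=i\sigma(\pm e^{i\pi k\sigma}-1)^{-1},\qquad
A(k)=\frac1{2\sin\pi k}
\begin{pmatrix}e^{-i\pi k}&e^{i\pi k}\\
e^{-i\pi k}&e^{i\pi k}\end{pmatrix}.
$$
Fix $0<\delta\le1/4$ and let
$\Omega_\delta=\{k\in\mathbb{C}:\dist(k,\Gamma)\ge\delta\}$. Then
\begin{equation}\label{decay}
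|G^0(x,t;k)|\le Ce^{-|\im k|\dist(x-t,\pi\mathbb{Z})},
\qquad k\in\Omega_\delta .
\end{equation}
Indeed, for $Per^\pm$ the nonzero entries have moduli
$|e^{i\zeta s}|/|\pm e^{i\pi\zeta}-1|$, where $\zeta\in\{k,-k\}$ and
$s\in[0,\pi]$, $s\equiv t-x\pmod\pi$. For $Dir$ the entries are
$e^{iks}/(2\sin\pi k)$ with real $s$, $|s|\le\pi-|x-t|$. On
$\Omega_\delta$ these denominators are comparable in modulus with
$\max(1,|e^{i\pi\zeta}|)$ and $e^{\pi|\im k|}$, respectively.

\begin{Lemma}\label{green}
For $k\in\Omega_\delta$ with $|k|$ large, $G=G(k)$ exists as a bounded
operator from $L^1$ to $L^\infty$. Moreover,
\begin{align}
\|G-G^0\|_{1\to\infty}&\to0\quad\text{as }|k|\to\infty,\label{a}\\
\|G-G^0\|_{\infty\to\infty}&\le C(1+|\im k|)^{-3/2},\label{b}\\
\|(G-G^0)F\|_\infty&\le C\int_0^\pi h\,|G^0F|\,dx,\label{c}
\end{align}
where $h\ge1$ is an integrable function independent of $k$.
\end{Lemma}

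\begin{proof}
By \eqref{V} there is an integrable $h\ge1$ such that $|V_k|\le h$ for
$|k|\ge1$. Put $\rho=1+|\im k|$ and $T=G^0V_k$. From \eqref{decay} and
the Cauchy--Schwarz inequality we get
\begin{equation}\label{T}
\|G^0\|_{\infty\to\infty}\le C\rho^{-1},\qquad
\|T\|_{\infty\to\infty}\le C(\rho^{-1/2}+|k|^{-1})\le C\rho^{-1/2}.
\end{equation}
We claim that
\begin{equation}\label{RL}
\|TG^0\|_{1\to\infty}\to0\qquad(|k|\to\infty,\ k\in\Omega_\delta).
\end{equation}
By \eqref{decay} and \eqref{T} this norm is $O(\rho^{-1/2})$, so we
may suppose that $\im k$ is bounded. The kernel of $TG^0$ is
$$
\int_0^\pi G^0(x,s;k)V_k(s)G^0(s,t;k)\,ds .
$$
The term of $V_k$ with $w^2$ contributes $O(1/|k|)$. To estimate the
rest, cut $[0,\pi]$ at $x$ and $t$. By \eqref{G0}, each of the three
intervals $I$ contributes
$$
\int_I\begin{pmatrix}0&p(s)e^{2iks}\\ q(s)e^{-2iks}&0\end{pmatrix}ds,
$$
multiplied on both sides by bounded matrices. This integral tends to
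zero uniformly in $I$: that is clear for step functions $p,q$, which
are dense in $L^1$. So \eqref{RL} holds.

Consequently
$\|T^2\|_{\infty\to\infty}\le\|TG^0\|_{1\to\infty}\|h\|_1\to0$, and
$(1-T)^{-1}=(1+T)(1-T^2)^{-1}$ is uniformly bounded in $L^\infty$ for
large $|k|$. The boundary value problem $(k-D-V_k)Y=F$ is equivalent
to $Y=G^0F+TY$, $Y\in L^\infty$. Hence $G=(1-T)^{-1}G^0$ exists and
$$
G-G^0=(1-T)^{-1}G^0V_kG^0 .
$$
Now \eqref{a} follows from \eqref{RL}, \eqref{b} from \eqref{T}, and
\eqref{c} from the boundedness of the kernel of $G^0$.
\end{proof}

\section{Riesz projections and block decompositions}

1. From now on $n\in\Gamma$, and $n>0$ in the Hill case. Set
$$
e_n^\pm=e^{\pm inx}\quad\text{(Hill)},\qquad
e_n^-=(e^{-inx},0)^T,\quad e_n^+=(0,e^{inx})^T\quad\text{(Dirac)},
$$
$$
s_n=(e_n^++\theta e_n^-)/\sqrt2,\qquad
\theta=-1\ \text{(Hill)},\quad\theta=1\ \text{(Dirac)}.
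$$
The free operator is self-adjoint. Its eigenspace at $\Lambda(n)$ is
$E_n^0=Span\{e_n^-,e_n^+\}$ for $bc=Per^\pm$, and $Span\{s_n\}$ for
$bc=Dir$. Let $P_n^0$ be the orthogonal projection onto that
eigenspace.

By Lemma~\ref{green} and \eqref{R}, the spectrum of $L_{bc}$ outside a
bounded set lies in the images under $\Lambda$ of the discs
$|k-n|<1/4$. For large $|n|$ the corresponding Riesz projections are
\begin{equation}\label{P}
P_n=\frac1{2\pi i}\oint_{|k-n|=1/4}\R(k)\,dk .
\end{equation}

\begin{Proposition}\label{loc}
For $bc=Per^\pm,\,Dir$ we have
\begin{equation}\label{PP0}
\|P_n-P_n^0\|_{1\to\infty}\to0,\qquad
\|P_n\|_{1\to\infty}\le C .
\end{equation}
For large $|n|$ the $n$-th disc carries two eigenvalues
$\lambda_n^\pm$, counted with algebraic multiplicity, if $bc=Per^\pm$,
and one simple eigenvalue $\mu_n$ if $bc=Dir$. They have the form
$\Lambda(n+o(1))$.
\end{Proposition}

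\begin{proof}
Integration of \eqref{a} gives \eqref{PP0}. Projections at distance
less than $1$ have equal ranks, which gives the number of eigenvalues.
The last claim holds since $\delta$ in Lemma~\ref{green} is arbitrary.
\end{proof}

2. In the rest of the paper $L=L_{Per^+}$ or $L=L_{Per^-}$, and
$\Gamma$, $P_n$, $R$ refer to this operator. The Dirichlet projection
is denoted by $P_n^{Dir}$, and $E_n=\Ran P_n$.

For large positive $N\in\Gamma$ let
$\Pi_N=\{|\re k|<N+1,\ |\im k|<N+1\}$, and let $S_N$ be the Riesz
projection for the part of the spectrum in $\Lambda(\Pi_N)$. Then
\begin{equation}\label{S}
S_N=\frac1{2\pi i\deg\Lambda}\oint_{\partial\Pi_N}\R(k)\,dk ,
\end{equation}
because $\Lambda$ winds $\partial\Pi_N$ around this part
$\deg\Lambda$ times. Fix a large $N_*\in\Gamma$, let $S_*=S_{N_*}$,
and let $\N$ be the set of our indices $n$ with $|n|>N_*$. Then
$$
S_N=S_*+\sum_{n\in\N,\ |n|\le N}P_n .
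$$

Below $E$ denotes a separable rearrangement invariant (r.i.) Banach
function space on $[0,\pi]$, or its square in the Dirac case. We have
continuous inclusions $L^\infty\subset E\subset L^1$. The
Calder\'on--Mityagin theorem \cite[Theorem 2.a.10]{LT79} states that a
linear operator with norm at most $1$ in both $L^1$ and $L^\infty$ is
bounded in $E$, with a bound independent of the operator.

\begin{Proposition}\label{conv}
For every separable r.i.\ space $E$,
\begin{equation}\label{equi}
\|S_N-S_N^0\|_{E\to E}\to0\qquad(N\to\infty).
\end{equation}
The projection $S_*$ has finite rank, and for $f\in L^2$
\begin{equation}\label{frame}
C^{-1}\|f\|^2\le\|S_*f\|^2+\sum_{n\in\N}\|P_nf\|^2\le C\|f\|^2 .
\end{equation}
\end{Proposition}

\begin{proof}
We estimate $\|S_N-S_N^0\|_{\infty\to\infty}$ by \eqref{S}. By
\eqref{b}, the horizontal sides of $\Pi_N$ contribute $O(N^{-1/2})$.
The contribution of the vertical sides tends to zero by \eqref{a} and
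dominated convergence, with the majorant \eqref{b}. Since $S_N-S_N^0$
is symmetric with respect to $[\cdot,\cdot]$, duality gives the same
bound in $L^1$. Interpolation yields \eqref{equi}. Taking $E=L^2$, we
see that the $S_N$ have finite rank and that $S_Nf\to f$ in $L^2$.

Now let $|\zeta|=1/4$. The matrix $A(k)$ is $2$-periodic, so by
\eqref{G0}
$$
(G^0(n+\zeta)F)(x)=e^{-inx\sigma}\int_0^\pi
g_\zeta(x,t)\,e^{int\sigma}F(t)\,dt,
$$
where $g_\zeta$ is uniformly bounded and does not depend on
$n\in\Gamma$. Bessel's inequality gives
$$
\sum_n|(G^0(n+\zeta)F)(x)|^2\le C\|F\|^2
\qquad\text{for all }x,\zeta .
$$
By \eqref{c} and the Cauchy--Schwarz inequality,
$\|GF\|^2\le C\int h|G^0F|^2dx$. Therefore
$\sum_{n\in\N}\|G(n+\zeta)F\|^2\le C\|F\|^2$. In view of \eqref{R} and
\eqref{P}, integration over $\zeta$ gives the upper bound in
\eqref{frame}. Finally, by symmetry of the projections,
$$
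\|f\|^2=[f,f^\sharp]=[S_*f,S_*f^\sharp]
+\sum_{n\in\N}[P_nf,P_nf^\sharp].
$$
The Cauchy--Schwarz inequality and the upper bound for $f^\sharp$ now
give the lower bound.
\end{proof}

\section{Geometry of a two-dimensional block}

1. Let $\M=\{n\in\N:\lambda_n^+\ne\lambda_n^-\}$. In this section
$n\in\M$, and $o(\cdot)$ refers to $|n|\to\infty$; for functions and
operators it is meant in the $L^2$-norm. We drop the index $n$. Let
$P^\pm$ be the Riesz projections of the simple eigenvalues
$\lambda^\pm$, and put
$$
\gamma=\lambda^+-\lambda^-,\quad
\tau=\tfrac12(\lambda^++\lambda^-),\quad
J=P^+-P^-,\quad K=\|J\|\ge1 .
$$
Then
\begin{equation}\label{J}
J=PJP,\qquad J^2=P,\qquad \tr J=0,\qquad
LP=\tau P+\tfrac{\gamma}{2}J .
\end{equation}
Since $(e^\pm)^\sharp=e^\mp$ and $J$ satisfies \eqref{sym},
$$
\langle Je^+,e^+\rangle=[Je^+,e^-]=[Je^-,e^+]
=\langle Je^-,e^-\rangle .
$$
So, in the basis $(e^-,e^+)$ of $E_n^0$, the compression
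$J_0=P^0JP^0$ has a matrix of the form
$$
\begin{pmatrix}a&b^-\\ b^+&a\end{pmatrix}.
$$

\begin{Lemma}\label{block}
We have $a=o(K)$ and
\begin{equation}\label{bb}
\max_\pm|b^\pm|=K+o(K),\qquad \min_\pm|b^\pm|=K^{-1}+o(K).
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{PP0}, $J-J_0=PJP-P^0JP^0=o(K)$. This operator has rank at
most $4$, so $2a=\tr(J_0-J)=o(K)$. Hence
$\max|b^\pm|=\|J_0\|+o(K)=K+o(K)$. Next,
$J_0^2=J^2+o(K^2)=P^0+o(K^2)$. A diagonal entry of this relation gives
$b^+b^-=1+o(K^2)$, and it remains to divide by $\max|b^\pm|$.
\end{proof}

2. We first compare $K$ with the ratio $r$ defined in \eqref{r}.

\begin{Proposition}\label{dir}
$|4r-K|\le3+o(K)$.
\end{Proposition}

\begin{proof}
Let $\ell(f)=f(0)$ in the Hill case and $\ell(f)=f_1(0)-f_2(0)$ in the
Dirac case. As $\dim E_n=2$, there is a unit vector $f\in E_n$ with
$\ell(f)=0$. Since $f(\pi)=\pm f(0)$, it lies in the domain of
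$L_{Dir}$.

By \eqref{PP0}, $f-P^0f=(P-P^0)f$ is uniformly $o(1)$, so
$\ell(P^0f)=o(1)$. On $E_n^0$ the functional $\ell$ has norm $\sqrt2$,
and its kernel is spanned by $s=s_n$. Thus, after multiplying $f$ by a
unimodular constant, we have $f=s+o(1)$.

The projection $P^{Dir}$ annihilates $(L-\mu)f$. By \eqref{J} this
means that
$$
(\mu-\tau)P^{Dir}f=\tfrac{\gamma}{2}P^{Dir}Jf .
$$
Take the inner product with $s$. Since
$P^{Dir}=\langle\cdot,s\rangle s+o(1)$ by \eqref{PP0}, we obtain
$$
\frac{2(\mu-\tau)}{\gamma}=\langle Js,s\rangle+o(K)
=a+\frac{\theta}{2}(b^++b^-)+o(K).
$$
By Lemma~\ref{block}, $4|\mu-\tau|/|\gamma|$ differs from $K$ by at
most $1+o(K)$. Replacing $\tau$ by $\lambda^+$ changes this quantity
by at most $2$.
\end{proof}

3. Let us recall the definition of $\beta^\pm$
\cite[Sections 2.2 and 2.4]{DM06}, \cite[Section 3]{DM09}. For
$\lambda=\Lambda(n)+z$ one solves the equation
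$(1-P^0)(\lambda-L)y=0$ for $(1-P^0)y$ in terms of $P^0y$, and
substitutes the result into $P^0(\lambda-L)y$. This defines the
Lyapunov--Schmidt operator $B(z)$ on $E_n^0$:
\begin{equation}\label{LS}
(\lambda-L)y=(z-B(z))P^0y\qquad
\text{whenever }(\lambda-L)y\in E_n^0 .
\end{equation}
Its matrix in the basis $(e^-,e^+)$ is written as
$$
\begin{pmatrix}\alpha(z)&\beta^-(z)\\
\beta^+(z)&\alpha(z)\end{pmatrix}.
$$
The usual series for $\beta^\pm$ in terms of the Fourier coefficients
of the potential come from performing the elimination by iteration. We
use only the defining identity \eqref{LS}. The ratio $t\in[0,\infty]$
in \eqref{t} is evaluated at $z^*=\tau-\Lambda(n)$.

\begin{Proposition}\label{beta}
For large $|n|$ the numbers $\beta^\pm(z^*)$ are not both zero, and
$\min(t,1/t)=K^{-2}+o(1)$.
\end{Proposition}

\begin{proof}
Since $\gamma\ne0$, the midpoint $\tau$ is not in the spectrum. By the
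residue theorem,
$$
\frac{\gamma}{2}R(\tau)+J=\frac1{2\pi i}\oint_{|k-n|=1/4}
\frac{\gamma/2}{\Lambda(k)-\tau}\,\R(k)\,dk .
$$
On these circles $\R(k)$ is uniformly bounded, and by
Proposition~\ref{loc} we have $\gamma=o(\Lambda'(n))$ and
$|\Lambda(k)-\tau|\ge\Lambda'(n)/8$. Hence
\begin{equation}\label{mid}
-\tfrac{\gamma}{2}R(\tau)=J+o(1).
\end{equation}
Now apply \eqref{LS} with $\lambda=\tau$ to $y=R(\tau)\xi$,
$\xi\in E_n^0$. It shows that $z^*-B(z^*)$ is the inverse of
$P^0R(\tau)|_{E_n^0}$. Inverting a $2\times2$ matrix multiplies both
off-diagonal entries by the same nonzero number. So \eqref{mid} gives
$$
\beta^\pm(z^*)=c\,(b^\pm+o(1))
$$
with a common factor $c=c_n\ne0$. By \eqref{bb}, these numbers are not
both zero, and
\[
\min(t,1/t)=\frac{K^{-1}+o(K)}{K+o(K)}=K^{-2}+o(1).\qedhere
\]
\end{proof}

\section{Criteria for the basis property in $L^2$ and in
rearrangement invariant spaces}

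1. We fix a system $U=\{u_j\}$ of root functions. It starts with a
basis of $\Ran S_*$ made of root functions, and continues with pairs
$u_n^-,u_n^+$, $n\in\N$, in order of increasing $|n|$. For $n\in\M$
the $u_n^\pm$ are unit eigenfunctions for $\lambda_n^\pm$. For
$n\notin\M$ every nonzero element of $E_n$ is a root function, and we
take any orthonormal basis of $E_n$. The special system of
\cite[Section 4]{DM12} is of this kind. Put
$$
\kappa_n=\bigl(1-|\langle u_n^-,u_n^+\rangle|^2\bigr)^{-1/2};
$$
thus $\kappa_n=1$ for $n\notin\M$.

Let $Q_n^\pm f$ be the component of $P_nf$ along $u_n^\pm$. By plane
geometry, the restriction of $Q_n^\pm$ to $E_n$ has $L^2$-norm
$\kappa_n$. Since $Q_n^\pm=P_nQ_n^\pm P_n$ and
$\|P_n\|_{1\to\infty}\le C$, in each space $E$ we have
\begin{equation}\label{Q}
C^{-1}\kappa_n\le\|Q_n^\pm\|_{E\to E}\le C\kappa_n .
\end{equation}
For $n\in\M$ we have $Q_n^\pm=P_n^\pm=(P_n\pm J_n)/2$, and therefore
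\begin{equation}\label{kK}
C^{-1}\kappa_n\le K_n\le C\kappa_n .
\end{equation}
\bigskip

2. We can now prove \cite[Theorem 24]{DM12}. ``Basis'' means Schauder
basis. If $\M$ is finite, conditions (4), (5) and (7) below are
regarded as satisfied.

\begin{Theorem}\label{main}
Let $L=L_{Per^\pm}$ be a Hill operator with a potential in $L^2$ or
$H^{-1}_{per}$, or a Dirac operator with a potential in $L^2$. The
following statements are equivalent.
\begin{enumerate}
\item There is a Riesz basis in $L^2$ made of root functions of $L$.
\item $U$ is a Riesz basis in $L^2$.
\item $U$ is a basis in $L^2$.
\item $\sup_{n\in\M}\kappa_n<\infty$.
\item $\sup_{n\in\M}|\mu_n-\lambda_n^+|/|\lambda_n^+-\lambda_n^-|
<\infty$.
\item $U$ is a basis in some separable r.i.\ space $E$ for which there
are $1<a\le b<\infty$ with $L^a\supset E\supset L^b$ and
$\|g\|_a\le\|g\|_E\le\|g\|_b$ for $g\in L^\infty$.
\item $0<\liminf_{n\in\M}t_n$ and $\limsup_{n\in\M}t_n<\infty$.
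\end{enumerate}
Moreover, let $E$ be any separable r.i.\ space. Then $U$ is a basis in
$E$ if and only if these statements hold and the Fourier series of
every $f\in E$ converges to $f$ in $E$.
\end{Theorem}

\begin{proof}
By \eqref{kK} and Propositions~\ref{dir} and~\ref{beta}, each of (4),
(5), (7) is equivalent to $\sup_{\M}K_n<\infty$.

Assume (4), and write $P_nf=c_n^-u_n^-+c_n^+u_n^+$. Then
$$
\tfrac12\|P_nf\|^2\le|c_n^-|^2+|c_n^+|^2\le2\kappa_n^2\|P_nf\|^2 .
$$
By \eqref{frame}, the map that sends $f$ to its coefficients with
respect to $U$ is an isomorphic embedding of $L^2$ into $\ell^2$. Its
range contains all finite sequences, so it is onto. This is (2).
Clearly (2) implies (1) and (3), and (3) implies (6) with $E=L^2$.

Next, suppose that a separable r.i.\ space $E$ has a basis of root
functions, and let $n\in\M$. The projection $P_n^+$ is bounded and
nonzero on $E$, and it annihilates all root functions except the
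multiples of $u_n^+$. So exactly one element of the basis is such a
multiple, and $P_n^+$ is its coordinate projection. The coordinate
projections of a basis are uniformly bounded, so \eqref{Q} gives (4).
In particular, each of (1) and (6) implies (4). This proves the
equivalence of (1)--(7).

It remains to prove the last assertion. As we have just seen, (4) is
necessary there, so assume it. For $f\in E$, \eqref{PP0} and the
Riemann--Lebesgue lemma give $\|P_nf\|_\infty\to0$. By \eqref{Q}, then,
$Q_n^\pm f=Q_n^\pm P_nf\to0$ in $E$. The partial sums of the
biorthogonal expansion of $f$ in $U$ are, from some point on, the
$S_Nf$ plus at most three terms $Q_n^\pm f$ with $|n|=N+2$. Hence $U$
is a basis in $E$ if and only if $S_Nf\to f$ for all $f\in E$. By
\eqref{equi}, this is equivalent to $S_N^0f\to f$ for all $f\in E$.

For $Per^+$, $S_N^0f$ is the usual partial sum of the Fourier series
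of $f$ in the functions $e^{2imx}$. For $Per^-$, it is $e^{ix}$ times
such a partial sum for $e^{-ix}f$, up to one term which tends to zero
uniformly. Multiplication by $e^{ix}$ is an isometry of $E$, and the
assertion follows.
\end{proof}

3. Fourier series converge in a separable r.i.\ space exactly when the
conjugation operator (the periodic Hilbert transform) is bounded in it
\cite[Chapter II, Section 1]{Ka04}. So in every such space, and in
particular in every $L^p$ with $1<p<\infty$, the basis property of $U$
is equivalent to (1)--(7). The following example, which is not needed
for the proof, shows that ``some'' in (6) cannot be replaced by
``every''.

\begin{Example}\label{ex}
Let $1<a<b<\infty$ and $m_j=(j!)^{-b}$. Let $f^*$ be the decreasing
rearrangement of $|f|$ on $[0,1]$, and let $E$ be the closure of
$L^\infty$ in the norm
$$
\|f\|_E=\max\Bigl\{\|f\|_a,\
\sup_{j\ge1}m_j^{1/b-1}\int_0^{m_j}f^*(s)\,ds\Bigr\}.
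$$
By H\"older's inequality $\|f\|_a\le\|f\|_E\le\|f\|_b$, and $E$ is a
separable r.i.\ space. Let $\chi_j$ be the indicator of an interval of
measure $m_j/j$. Since $m_{j+1}^{1/b}=m_j^{1/b}/(j+1)$ and
$m_j^{1/a}=o(m_j^{1/b}/j)$, we have $\|\chi_j\|_E=m_j^{1/b}/j$ for
large $j$. At distance $d\in[m_j/j,m_j]$ from the interval, the
conjugate function satisfies $|\tilde\chi_j|\ge c\,m_j/(jd)$ with an
absolute constant $c>0$. Integrating, we get
$$
\|\tilde\chi_j\|_E\ge c'\,m_j^{1/b-1}\,\frac{m_j}{j}\log j
=c'\log j\;\|\chi_j\|_E,\qquad c'>0 .
$$
Thus conjugation is unbounded in $E$. By Theorem~\ref{main}, $U$ is
not a basis in $E$ for any potential. This includes the zero
potential, for which (1)--(7) hold.
\end{Example}

\end{document}
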